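\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\s}{{\mathbb S}}

\begin{document}
\title[Hurwitz-type bound and homology spheres]{Hurwitz-type bound, homology spheres, and smooth $\s^1$-four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W. Chen's theorem that, among smooth $4$-manifolds without circle actions, the integral homology, intersection form and Seiberg-Witten invariant do not bound the order of a smooth cyclic action. The examples are the connected sums of $T^4$ with $n$ copies of a non-simply-connected homology $4$-sphere. Circle actions are excluded by an elementary argument with closed $1$-forms, and gauge theory enters only through the Seiberg-Witten invariant of $T^4$ and the blow-up formula. In a separate supplement we remove orbifold geometrization from the proof of Chen's obstruction to circle actions.
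\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $4$-manifolds which have large cyclic symmetry but no circle symmetry. Group actions are effective, and manifolds are smooth, closed, connected and oriented unless a boundary is indicated. The starting point is a problem considered by Chen \cite{C2}.

\vspace{3mm}

{\it Problem: If a $4$-manifold has no smooth $\s^1$-action, can the primes $p$ for which it has a smooth $\Z_p$-action be bounded in terms of its homology, intersection form and Seiberg-Witten invariant?}

\vspace{3mm}

Such a bound would be an analogue of Hurwitz's bound on the automorphisms of a Riemann surface. Bounds of this type were obtained in \cite{C0} for holomorphic actions, in terms of the homology, and for symplectic actions, where the canonical class is also involved. For smooth actions the answer is negative, by the main theorem of \cite{C2}.

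\begin{theorem}[Chen {\cite[Theorem 1.1]{C2}}]\label{main}
For every $n\geq 2$ there is a smooth $4$-manifold $X_n$ such that
\begin{itemize}
\item[(i)] the integral homology, the intersection form and the Seiberg-Witten invariant of $X_n$ are independent of $n$, and the Seiberg-Witten invariant is nonzero;
\item[(ii)] $X_n$ has a smooth $\Z_n$-action;
\item[(iii)] $X_n$ has no smooth $\s^1$-action.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. We show that one may take
$$
X_n=T^4\,\#\,\underbrace{\Sigma\,\#\cdots\#\,\Sigma}_{n},
$$
where $\Sigma$ is any integral homology $4$-sphere with $\pi_1(\Sigma)\neq 1$. The copies of $\Sigma$ are permuted by a translation of order $n$, and they do not affect the invariants in (i). They do make the fundamental group a free product, whereas a circle action on a manifold with the cohomology ring of $T^4$ forces the fundamental group to have a nontrivial center.

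\vspace{3mm}

\noindent{\bf Remarks}
(1) Chen's examples come from equivariant knot surgery on the Kodaira-Thurston manifold. His proof of (i) uses the Fintushel-Stern formula \cite{FinS}, extended to tori which are not $c$-embedded. His proof of (iii), which takes up most of \cite{C2}, uses Baldridge's theorems on circle actions \cite{B1,B2}, a de-singularization formula for $3$-orbifolds \cite{C1}, orbifold geometrization \cite{BLP}, the Equivariant Sphere Theorem \cite{MY} and the Loop Theorem. Our proof uses none of these. Parts (ii) and (iii) are proved directly, and for (i) the blow-up formula takes the place of the knot surgery formula.

(2) The ingredients are all known. What we contribute is the observation that together they prove Theorem \ref{main}. Equivariant connected sums of a torus with exotic spheres give related examples in high dimensions, as Chen points out in \cite{C2} on the basis of work of Assadi and Burghelea \cite{AB}. The absence of circle actions on $T^m\# M$, for $M$ not a homotopy sphere, is due to Freedman and Meeks \cite{FM} and is also recalled in \cite{C2}. The case we need is proved in full below. The idea of changing the fundamental group by a connected sum while keeping the Seiberg-Witten invariant is due to Kotschick, Morgan and Taubes \cite{KMT}.

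\vspace{3mm}

Chen deduces (iii) from the following obstruction. Our proof of Theorem \ref{main} bypasses it, but it is of independent interest, and its proof can be shortened too.

\begin{theorem}[Chen {\cite[Theorem 1.3]{C2}}]\label{orbit}
If a $4$-manifold $X$ has $b_2^+>1$ and nonzero Seiberg-Witten invariant, then for every smooth $\s^1$-action on $X$ a principal orbit represents a central element of infinite order in $\pi_1(X)$.
\end{theorem}

The paper is organized as follows. Section 2 contains the elementary constraint on circle actions, and Section 3 completes the proof of Theorem \ref{main}. Section 4 is a supplement on which nothing else depends. It derives Theorem \ref{orbit} from the gauge-theoretic results used by Chen, without orbifold geometrization or the Equivariant Sphere Theorem.

\section{An elementary constraint on smooth $\s^1$-four-manifolds}

The following lemma belongs to the classical theory of actions on hypertoral manifolds (cf. \cite{FM,S,Y}).

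\begin{lemma}\label{center}
Let $X$ be a $4$-manifold with classes $a_1,\dots,a_4\in H^1(X;\R)$ whose cup product is nonzero. If $X$ has a smooth $\s^1$-action, then the center of $\pi_1(X)$ is nontrivial.
\end{lemma}

\begin{proof}
Write $\s^1=\R/\Z$ and let $V$ be the vector field generating the action. Fix $x\in X$ and let $h$ be the loop $t\mapsto t\cdot x$. For any loop $\gamma$ based at $x$, the map $T^2\to X$ given by $(t,s)\mapsto t\cdot\gamma(s)$ restricts to $h$ and $\gamma$ on the two factors. Hence $[h]$ is central in $\pi_1(X,x)$. We show that $[h]\neq 1$.

By averaging over $\s^1$, represent each $a_i$ by an invariant closed $1$-form $\alpha_i$. Cartan's formula gives
$$
d(\alpha_i(V))=L_V\alpha_i-\iota_V\,d\alpha_i=0.
$$
So the function $\alpha_i(V)$ is constant, and its value is $\int_h\alpha_i$.

Suppose that $[h]=1$. Then $\alpha_i(V)\equiv 0$ for all $i$. At a point where $V\neq 0$, the four covectors $\alpha_i$ lie in the $3$-dimensional annihilator of $V$, so $\alpha_1\wedge\dots\wedge\alpha_4$ vanishes there. Such points are dense. Indeed, the action is isometric for an averaged metric, and an isometry of a connected manifold which fixes a nonempty open set pointwise is the identity. Thus $\alpha_1\wedge\dots\wedge\alpha_4\equiv 0$, contradicting $a_1\cup\dots\cup a_4\neq 0$.
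\end{proof}

\section{Killing smooth $\s^1$-actions with homology spheres}

We first state the two facts from Seiberg-Witten theory that we use. For a $4$-manifold $M$ with $b_2^+>1$ and a homology orientation, the Seiberg-Witten invariant $SW_M$ is an integer-valued function on the set of $Spin^c$-structures. If $M$ is symplectic, its value on the canonical $Spin^c$-structure is $\pm1$ (Taubes \cite{T}). We need this only for the torus, which has $b_2^+=3$:
\begin{equation}\label{torus}
SW_{T^4}\neq 0.
\end{equation}

Next, let $N$ be an integral homology $4$-sphere and let $N_0$ be the complement of an open ball in $N$. Then $M\# N$ is obtained from $M$ by replacing a ball $B$ with the acyclic manifold $N_0$. By the Mayer-Vietoris sequence, the degree-one collapsing map $M\# N\to M$, which sends $N_0$ to $B$ and is the identity elsewhere, induces an isomorphism on integral homology. It therefore identifies the cohomology rings, the intersection forms and the homology orientations. The $Spin^c$-structures are identified too, since each one on $M\setminus\operatorname{int}B$ extends uniquely over $B$ and over $N_0$.

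\begin{theorem}[Blow-up Formula, \cite{Fr}; cf. \cite{KMT,Ba}]\label{sum}
Let $M$ be a $4$-manifold with $b_2^+>1$ and let $N$ be an integral homology $4$-sphere. Under the above identifications, $SW_{M\# N}=SW_M$.
\end{theorem}

\noindent{\bf Remark}
This is the simplest case of the generalized blow-up formula, which allows any $N$ with $b_1(N)=b_2^+(N)=0$. In the notation of the Corollary in \cite[Section 1]{Fr}, take $Y=\s^3$, $Z_1=M\setminus\operatorname{int}B$, $Z_0=B$ and $Z_0'=N_0$. The equality is stated there when the moduli space of $M\# N$ has nonnegative expected dimension. In our case the expected dimensions for $M$ and $M\# N$ agree, so when they are negative both sides are zero by definition.

\vspace{2mm}

The homology sphere we need is supplied by the classical spinning construction (cf. \cite{P}).

\begin{lemma}\label{sphere}
There is a smooth integral homology $4$-sphere $\Sigma$ with $\pi_1(\Sigma)\neq 1$.
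\end{lemma}

\begin{proof}
Let $A$ be the Poincar\'e homology $3$-sphere with an open ball removed. Then $A$ is acyclic and $\pi_1(A)\neq 1$. Let $W=A\times D^2$, with corners rounded, and put $\Sigma=\partial W$. Since $W$ is acyclic, the exact sequence of the pair and Lefschetz duality give
$$
\tilde H_k(\Sigma)\cong H_{k+1}(W,\Sigma)\cong H^{4-k}(W).
$$
This group is $\Z$ for $k=4$ and zero otherwise. The map $(a,z)\mapsto(a,1)$ retracts $\Sigma$ onto $A\times\{1\}$, so $\pi_1(\Sigma)\neq 1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}

\vspace{2mm}

Let $\Sigma$ be as in Lemma \ref{sphere}, and let $\Sigma_0$ be the complement of an open ball in $\Sigma$. Let $\tau$ be the translation of $T^4=\R^4/\Z^4$ by $(1/n,0,0,0)$. Choose a closed round ball $B\subset T^4$ whose translates $\tau^jB$, $j\in\Z_n$, are disjoint, and let $\phi:\partial\Sigma_0\to\partial B$ be the gluing map of a connected sum. Remove the interior of each $\tau^jB$ and attach a copy $\Sigma_0\times\{j\}$ by $\tau^j\circ\phi$, using collars which are translates of one another. The result is
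$$
X_n=T^4\# n\Sigma,
$$
where $n\Sigma$ denotes the connected sum of $n$ copies of $\Sigma$.

(i) The manifold $n\Sigma$ is an integral homology sphere. Hence $X_n$ has the integral homology, cohomology ring and intersection form of $T^4$. By Theorem \ref{sum} and \eqref{torus}, $SW_{X_n}=SW_{T^4}\neq 0$.

(ii) The restriction of $\tau$ to the complement of the balls extends over $X_n$ by $(y,j)\mapsto(y,j+1)$. This diffeomorphism generates a smooth free $\Z_n$-action.

(iii) Since $X_n$ has the cohomology ring of $T^4$, it has four classes of degree one with nonzero cup product. By van Kampen's theorem,
$$
\pi_1(X_n)=\Z^4\ast\pi_1(\Sigma)\ast\cdots\ast\pi_1(\Sigma).
$$
A free product of two or more nontrivial groups has trivial center. By Lemma \ref{center}, $X_n$ has no smooth $\s^1$-action. \qed

\section{Supplement: the homotopy class of the principal orbits}

Let $X$ be a $4$-manifold with $b_2^+>1$ and a smooth $\s^1$-action. If the action has no fixed points, the orbit space is a $3$-orbifold $Y$ whose singular set is a link in the underlying closed oriented $3$-manifold $|Y|$. As in \cite{C2}, we use the following results.
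\begin{itemize}
\item[(a)] If the action has a fixed point, then $SW_X=0$ (Baldridge \cite{B2}).
\item[(b)] If it has none, then $b_1(|Y|)\geq b_2^+(X)$, and each nonzero value of $SW_X$ is a sum of values of $SW_Y$ (Baldridge \cite[Section 3.1 and Theorem C]{B1}).
\item[(c)] Suppose $b_1(|Y|)>1$. Then each value of $SW_Y$ is a value of $SW_{|Y|}$, and $SW_{|Y|}=0$ if $|Y|$ contains a non-separating embedded $2$-sphere (Chen \cite[Theorem 1.1 and the discussion before Corollary 1.3]{C1}).
\end{itemize}
Chen combines these with a finite manifold cover of $Y$, obtained from geometrization. We use the Borel construction instead.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{orbit}}

\vspace{2mm}

The orbit class is central by the first paragraph of the proof of Lemma \ref{center}. Since $SW_X\neq0$, (a)--(c) show that the action has no fixed points and that every embedded $2$-sphere in $|Y|$ separates. By the prime decomposition, $|Y|$ is a connected sum of irreducible manifolds $Y_i$, and $\pi_2(Y_i)=0$ by the Sphere Theorem (see \cite{H} for both). The collapsing maps $|Y|\to Y_i$ induce an isomorphism $H_2(|Y|)\cong\bigoplus_iH_2(Y_i)$. Hence every map $\s^2\to|Y|$ is null-homologous.

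Let $Z=(\s^\infty\times X)/\s^1$ and let $q:Z\to|Y|$ be the projection. Away from the singular link, $q$ is a bundle with contractible fiber $\s^\infty$. By the slice theorem, the preimage of a tubular neighborhood of a singular circle of multiplicity $k$ deformation retracts to a bundle over that circle with fiber $\s^\infty/\Z_k$. This fiber is rationally acyclic. By the Mayer-Vietoris sequence, $q$ is an isomorphism on rational homology. So every map $\s^2\to Z$ represents zero in $H_2(Z;\Q)$.

Finally, the principal circle bundle $\s^\infty\times X\to Z$ gives an exact sequence
$$
\pi_2(Z)\stackrel{\delta}{\longrightarrow}\pi_1(\s^1)\longrightarrow\pi_1(X),
$$
in which a generator of $\pi_1(\s^1)$ is sent to the class of a principal orbit. Up to sign, $\delta$ evaluates the Euler class on the homology class of a sphere. Therefore $\delta=0$, and the orbit class has infinite order. \qed

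\begin{thebibliography}{99}

\bibitem{AB} A. Assadi and D. Burghelea, {\em Examples of asymmetric differentiable manifolds}, Math. Ann. {\bf 255} (1981), 423--430.

\bibitem{B1} S. Baldridge, {\em Seiberg-Witten invariants, orbifolds, and circle actions}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1669--1697.

\bibitem{B2} S. Baldridge, {\em Seiberg-Witten vanishing theorem for $S^1$-manifolds with fixed points}, Pacific J. Math. {\bf 217} (2004), 1--10.

\bibitem{Ba} S. Bauer, {\em A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. {\bf 155} (2004), 21--40.

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, {\em Geometrization of $3$-dimensional orbifolds}, Ann. of Math. {\bf 162} (2005), 195--290.

\bibitem{C0} W. Chen, {\em On the orders of periodic diffeomorphisms of $4$-manifolds}, Duke Math. J. {\bf 156} (2011), 273--310.

\bibitem{C1} W. Chen, {\em Seiberg-Witten invariants of $3$-orbifolds and non-K\"ahler surfaces}, J. G\"okova Geom. Topol. {\bf 6} (2012), 1--27.

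\bibitem{C2} W. Chen, {\em Hurwitz-type bound, knot surgery, and smooth $\s^1$-four-manifolds}, arXiv:1303.0848.

\bibitem{FinS} R. Fintushel and R. Stern, {\em Knots, links, and $4$-manifolds}, Invent. Math. {\bf 134} (1998), 363--400.

\bibitem{FM} M. Freedman and W. Meeks, {\em Une obstruction \'el\'ementaire \`a l'existence d'une action continue de groupe dans une vari\'et\'e}, C. R. Acad. Sci. Paris {\bf 286} (1978), 195--198.

\bibitem{Fr} K. A. Fr\o yshov, {\em A generalized blow-up formula for Seiberg-Witten invariants}, arXiv:math/0604242. The formula is published in {\em Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. {\bf 15} (2008).

\bibitem{H} J. Hempel, {\em $3$-Manifolds}, Ann. of Math. Studies {\bf 86}, Princeton Univ. Press, 1976.

\bibitem{KMT} D. Kotschick, J. W. Morgan and C. H. Taubes, {\em Four-manifolds without symplectic structures but with nontrivial Seiberg-Witten invariants}, Math. Res. Lett. {\bf 2} (1995), 119--124.

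\bibitem{MY} W. Meeks and S.-T. Yau, {\em Topology of three dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. {\bf 112} (1980), 441--484.

\bibitem{P} S. Plotnick, {\em Circle actions and fundamental groups for homology $4$-spheres}, Trans. Amer. Math. Soc. {\bf 273} (1982), 393--404.

\bibitem{S} R. Schultz, {\em Group actions on hypertoral manifolds I}, in Topology Symposium, Siegen 1979, Lecture Notes in Math. {\bf 788}, Springer, 1980.

\bibitem{T} C. H. Taubes, {\em The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. {\bf 1} (1994), 809--822.

\bibitem{Y} S.-T. Yau, {\em Remarks on the group of isometries of a Riemannian manifold}, Topology {\bf 16} (1977), 239--247.

\end{thebibliography}

\end{document}
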